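\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\fat}{fat}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\tr}{tr}

\title{The Linear Sketching Complexity of $\ell_p$ Graph Sparsification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Khanna and Li [FOCS'22] recovered a cut sparsifier of a weighted graph from $\Ot(n)$ linear measurements of its edge weights, and a spectral sparsifier from $\Ot(n^{6/5})$. Chen, Chen and Yang recently showed that the exponent $6/5$ is optimal. These are the cases $p=1$ and $p=2$ of one problem, which is to preserve $\sum_{uv}w_{uv}|x_u-x_v|^p$ for all $x$. As $p$ grows, the problem approaches that of preserving distances.

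We determine the optimal exponent for every $p\ge1$, among all linear sketches.
\begin{enumerate}
\item \textbf{General weights:} The number of measurements needed is $n^{1+\alpha(p)\pm o(1)}$, where $\alpha(p)=\max\{0,\frac{2p-3}{2p+1}\}$. Near-linear sketches therefore exist exactly when $p\le 3/2$.
\item \textbf{Weights within a constant factor:} The number is $n^{1+\beta(p)\pm o(1)}$, where $\beta(p)=\max\{0,\frac{p-2}{p+1}\}$.
\item \textbf{Sampling by capacities:} For every $p$, sampling each edge in proportion to its weight divided by the $p$-capacity between its endpoints gives a sparsifier with $\Ot(n)$ edges. This extends both connectivity sampling and effective resistance sampling.
\end{enumerate}
The sampling theorem follows from a bound on the fat-shattering dimension of low-energy potentials. The lower bounds follow from one matrix inequality, which we prove by showing that a small sketch responds almost additively to the positions of an edge's two endpoints.
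\end{abstract}

\section{Introduction}

A \emph{linear sketch} of a weighted graph on $V=[n]$ is the image $\Phi w$ of its weight vector under a random matrix $\Phi$ that is drawn without seeing the graph. The rows of $\Phi$ are called \emph{measurements}. A sketch can be maintained under arbitrary changes to the weights, which makes sketching the main tool for turnstile graph streams. The basic question is which features of a graph survive this compression, and at what cost.

For unweighted graphs, a near-linear number of measurements preserves all cuts~\cite{AGM} and even the Laplacian quadratic form~\cite{KLMMS}. The known sketches of that size preserve distances only up to a factor of about $n^{2/3}$~\cite{FKN}, which is optimal for a natural class of sketches~\cite{AKY}. Chen, Khanna and Li~\cite{CKL} began the study of weighted graphs and found three different behaviors. Cuts still cost $\Ot(n)$ measurements (see~\cite{LMW} for improved bounds). Quadratic forms cost $\Ot(n^{6/5})$, and at least $n^{21/20-o(1)}$ for \emph{incidence sketches}, whose rows are each supported on the pairs containing one vertex. Distances cost $\Omega(n^2)$. Chen, Chen and Yang~\cite{CCY} then proved an $\Omega(n^{6/5})$ lower bound for quadratic forms against all linear sketches.

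These results do not say where between cuts and quadratic forms the weights begin to matter, or how the cost rises from $n^{6/5}$ to $n^2$. The following standard family of objectives lets us ask this precisely.

\begin{definition}[$\ell_p$-sparsifiers]
Let $p\ge1$. The \emph{energy} of $x\in\R^V$ in a weighted graph $G$ is $\En_G(x)=\sum_{uv}w_{uv}|x_u-x_v|^p$. A reweighted subgraph $H$ is a \emph{$\kappa$-approximate $\ell_p$-sparsifier} of $G$ if $\kappa^{-1}\En_G(x)\le\En_H(x)\le\kappa\,\En_G(x)$ for all $x$.
\end{definition}

For $p=1$ this is a cut sparsifier, and for $p=2$ it is a spectral sparsifier. The guarantee strengthens with $p$. Indeed, for $p<q$ the quantity $|a-b|^p$ is a constant multiple of
\[
\int_0^\infty\!\int_0^{2\pi}|\cos(ta+\varphi)-\cos(tb+\varphi)|^q\,d\varphi\,\frac{dt}{t^{p+1}},
\]
so an $\ell_q$-sparsifier is also an $\ell_p$-sparsifier. If $G$ is unweighted, taking $x$ to be hop distance in $H$ shows that the edges of $H$ form a spanner of stretch $(\kappa n)^{2/p}$. See~\cite{KK} for the metrics that these energies define.

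\subsection{Our results}

Throughout, $p$ is fixed and all nonzero weights lie in a known range $[1,U]$. The notation $\Ot$ hides factors polynomial in $\log n$, $\log U$ and $1/\eps$, of degree depending on $p$. Let
\[
\alpha(p)=\max\Big\{0,\frac{2p-3}{2p+1}\Big\},\qquad
\beta(p)=\max\Big\{0,\frac{p-2}{p+1}\Big\}.
\]

\paragraph{Sketching algorithms.}
Our upper bounds are attained by incidence sketches.

\begin{theorem}[Algorithm for $\ell_p$ sparsification]\label{thm:upper}
For every $\eps\in(0,1)$ there is an incidence sketch with $\Ot(n^{1+\alpha(p)})$ measurements from which, with probability $1-1/\poly(n)$, one recovers a $(1+\eps)$-approximate $\ell_p$-sparsifier with $\Ot(n)$ edges. If $U=O(1)$, then $\Ot(n^{1+\beta(p)})$ measurements suffice.
\end{theorem}

In particular, the near-linear cost of weighted cut sparsification already buys the stronger guarantee of an $\ell_{3/2}$-sparsifier.

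\paragraph{Matching lower bounds.}
Both exponents are optimal, with no restriction on the sketch.

\begin{theorem}[Lower bound for $\ell_p$ sparsification]\label{thm:lower}
Fix $\kappa\ge1$. Suppose a linear sketch with $N$ measurements yields a $\kappa$-approximate $\ell_p$-sparsifier with probability at least $2/3$ on every input. If $U\ge n$, then $N\ge n^{1+\alpha(p)-o(1)}$. If $U\ge3$, then $N\ge n^{1+\beta(p)-o(1)}$.
\end{theorem}

For polynomially bounded weights, the optimal exponent is thus $1$ up to $p=3/2$. It then increases strictly, passes through $6/5$ at $p=2$, and tends to $2$.

The exponents at $p=1$ and $p=2$ were known, and so was the value $\beta(p)=0$ for $p\le2$, which follows from spectral sparsification. At $p=2$ the lower bound of~\cite{CCY} is sharper than ours by the $n^{o(1)}$ factor. We know that result only from its statement; our proof does not use it, though the methods may overlap. As in~\cite{CKL,CCY}, we count real-valued measurements, and we claim no bit lower bound for general streaming algorithms.

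\paragraph{Sampling by capacities.}
The \emph{capacity} of a pair $e=(u,v)$ is
\[
\capa_G(e)=\min\{\En_G(x):x_u=0,\ x_v=1\}.
\]
It is the minimum $u$--$v$ cut for $p=1$ and the effective conductance for $p=2$. The algorithm relies on the following theorem.

\begin{theorem}[Capacity sampling]\label{thm:sample}
There is $\rho=\Ot(1)$ with the following property. Let $G$ be a multigraph with at most $n^2$ edges, whose weights are within a factor $U$ of each other. Keep each edge $e$ independently with a probability $\pi_e\ge\min\{1,\rho w_e/\capa_G(e)\}$, and give it weight $w_e/\pi_e$. With high probability the result is a $(1+\eps)$-approximate $\ell_p$-sparsifier. Moreover, $\sum_e w_e/\capa_G(e)=\Ot(n)$.
\end{theorem}

With better parameters, the cases $p=1$ and $p=2$ are theorems of Fung, Hariharan, Harvey and Panigrahi~\cite{FHHP} and of Spielman and Srivastava~\cite{SS}. For general matrices and $p\ne2$, sampling by Lewis weights~\cite{CP} or by sensitivities~\cite{WY} can use polynomially larger probabilities than these. Such a loss would spoil our exponents, since the sketch must recover every sampled edge.

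\subsection{Roadmap}

Sections~\ref{sec:ovalg} and~\ref{sec:ovlb} outline the algorithm and the lower bound. Section~\ref{sec:prelim} states the results we use. Section~\ref{sec:sample} proves Theorem~\ref{thm:sample}, and Section~\ref{sec:alg} proves Theorem~\ref{thm:upper}. Section~\ref{sec:core} proves the matrix inequality from which Section~\ref{sec:lb} derives Theorem~\ref{thm:lower}.

\section{Overview of the algorithm}\label{sec:ovalg}

\paragraph{Where the exponents come from.}
Consider the block cycle of~\cite{FKN,CKL}. It has $\ell$ blocks of $s=n/\ell$ vertices, edges of weight $W$ within each block and between consecutive blocks, and one crossing edge of weight $1$ between distant blocks. A potential that changes by $1/\ell$ per block has energy about $Ws^2\ell^{1-p}$ on the cycle. So a sparsifier needs the crossing edge when $W\lesssim\ell^{p-1}/s^2$.

A linear sketch sees the cycle as noise, whose size is the quadratic energy with \emph{squared} weights, namely $W^2s^2/\ell$. Sketching random induced subgraphs on $n/k$ vertices costs about $nk$ measurements in total. It divides the noise by $k^2$, and it breaks the cycle once $k>s$. This suggests that one needs $k=\min\{s,Ws/\sqrt\ell\}$. Maximizing over $s$ gives $k=n^{\alpha(p)}$ when $W$ is free and $k=n^{\beta(p)}$ when $W=1$.

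\paragraph{From block cycles to all graphs.}
Vertex sampling was introduced for spanners in~\cite{FKN} and analyzed for $p=2$ in~\cite{CKL}. We extend that analysis to every $p$, showing that the same sampling rates expose an important edge in any graph. The idea is to flatten a potential on all of its levels that carry too much noise.

The main difficulty is to show that these edges suffice, which is Theorem~\ref{thm:sample}. We need to count the essentially different potentials of low energy. If such potentials could realize all sign patterns on $d$ edges, then $O(\log n)$ of them would embed the graph so that about $d/\log n$ endpoints are far apart. Disjoint bump functions around these endpoints each have energy at least a capacity, while their total energy is small. This bounds $d$.

\section{Overview of the lower bound}\label{sec:ovlb}

We use the hard distribution of~\cite{CKL}, a randomly labeled block cycle with Gaussian weights. Let $\phi_e\in\R^N$ be the column of the sketching matrix for the pair $e$. The crossing edge is hidden if its column is a combination, with small coefficients, of the columns of the cycle edges. The next theorem says that this is typically so.

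\begin{theorem}\label{thm:core}
Let $K=\lceil\log n\rceil$ and $\ell=K^J\le n$ for an integer $J\ge1$. Let $\phi_e\in\R^N$, for $e\in\binom V2$, be arbitrary vectors, where $N\ell\le n^2/\log^9n$. Draw $\sigma\in\Z_\ell^V$ uniformly, and let $L_\sigma=\sum\phi_{uv}\phi_{uv}^T$, summed over the pairs with $\sigma_u-\sigma_v\in\{-1,0,1\}$. With probability at least $0.97$ over $\sigma$ and an independent uniform pair $e$, the vector $\phi_e$ is in the range of $L_\sigma$ and
\[
\phi_e^TL_\sigma^{\dagger}\phi_e\le n^{O(1/\log\log n)}\Big(\frac{N\ell}{n^2}+\frac{N^2\ell^3}{n^4}\Big).
\]
\end{theorem}

For $N=nk$ the bracket is $k/s+\ell k^2/s^2$, which matches the calculation in Section~\ref{sec:ovalg}.

We work with a dual vector $\theta(\sigma)\in\R^N$ and view $\ip{\phi_{uv}}{\theta}$ as a function of the two positions $\sigma_u$ and $\sigma_v$. A sum of a function of $\sigma_u$ and a function of $\sigma_v$ that is small on nearby positions obeys the usual Poincar\'e inequality for a path. The non-additive part comes from the Efron--Stein components of $\theta$ that involve both $u$ and $v$. A component of low degree involves few pairs, and each pair has small leverage because $N$ is small. So the non-additive part is negligible. We apply this argument at $J$ scales, losing a constant factor at each.

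\section{Preliminaries}\label{sec:prelim}

Logarithms are in base $2$, $n$ is large, and constants may depend on $p$. ``With high probability'' means with probability $1-n^{-c}$ for any desired constant $c$. We assume $\log U\le n$ and $1/\eps\le n$, since otherwise one may measure and keep every edge. Pairs are oriented arbitrarily, and $\Delta_fx=x_u-x_v$ for $f=(u,v)$. We write $\|z\|_A^2=z^TAz$.

By truncation, $\capa_G(e)$ is attained by some $x\in[0,1]^V$. For every $x$ we have $\capa_G(e)|\Delta_ex|^p\le\En_G(x)$, and every edge has $w_e\le\capa_G(e)$.

\subsection{Heavy edges in the squared graph}

Call an edge $e$ \emph{$\eta$-heavy} if some $y$ with $\Delta_ey\neq0$ satisfies $w_e^2(\Delta_ey)^2\ge\eta\sum_fw_f^2(\Delta_fy)^2$. Equivalently, $e$ has leverage score at least $\eta$ after all weights are squared. We use the following result for connected graphs. It combines the two lemmas on the squared graph in~\cite[Section 6.2]{CKL}.

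\begin{theorem}[\cite{CKL}]\label{thm:ckl}
For $m$-vertex graphs with weights in a known range of ratio $U$, there is an incidence sketch with $m\cdot\poly(\eta^{-1},\eps^{-1},\log m,\log U)$ measurements that, with probability $1-1/\poly(m)$, returns a set of edges containing all $\eta$-heavy edges, together with a $(1+\eps)$-factor estimate of each returned weight.
\end{theorem}

Taking majorities and medians over $O(\log n)$ repetitions makes the error polynomially small in $n$.

\subsection{Covering numbers}

A class $\mathcal F$ of real functions \emph{$\gamma$-shatters} points $e_1,\dots,e_d$ if there are thresholds $r_i$ such that, for every $\xi\in\{\pm1\}^d$, some $f\in\mathcal F$ has $\xi_i(f(e_i)-r_i)\ge\gamma$ for all $i$. Let $\fat_\gamma(\mathcal F)$ be the largest such $d$.

\begin{theorem}[\cite{ABCH}; see also {\cite[Theorem 12.8]{AB}}]\label{thm:abch}
Let $\mathcal F$ consist of functions from an $m$-element set to $[-1,1]$, let $\gamma\in(0,1)$, and let $d=\fat_{\gamma/8}(\mathcal F)$. Then $\mathcal F$ has a subset of size $2^{O((d+1)\log^2(2m/\gamma))}$ that comes within $\gamma$ of every member of $\mathcal F$ in the supremum norm.
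\end{theorem}

\subsection{Probability}

\begin{fact}[Chernoff bound]\label{fact:chernoff}
If $X$ is a sum of independent variables in $[0,b]$ and $\E X\le\mu$, then $\Pr[|X-\E X|>\delta\mu]\le2e^{-\delta^2\mu/(3b)}$ for $0<\delta\le1$.
\end{fact}

\begin{fact}[Efron--Stein decomposition, see~\cite{OD}]
A vector-valued function $\theta$ of independent variables $(r_v)_{v\in V}$ has a unique expansion $\theta=\sum_{S\subseteq V}\theta^S$, where $\theta^S$ depends only on $(r_v)_{v\in S}$ and has mean zero in each of these variables. For every fixed positive semidefinite $A$, we have $\E\|\theta\|_A^2=\sum_S\E\|\theta^S\|_A^2$.
\end{fact}

\begin{fact}[Negative association~\cite{DR}]\label{fact:na}
Let $X_v$ be independent variables with finite ranges. If $f_1,\dots,f_m$ are nonnegative nonincreasing functions of disjoint sets of the indicators $\one[X_v=x]$, then $\E\prod_if_i\le\prod_i\E f_i$.
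\end{fact}

\begin{fact}\label{fact:gauss}
If $z$ is in the range of $\Sigma$, then $\mathcal N(\mu,\Sigma)$ and $\mathcal N(\mu+z,\Sigma)$ are within total variation distance $\frac12\sqrt{z^T\Sigma^\dagger z}$.
\end{fact}

\section{Sampling by capacities}\label{sec:sample}

We treat edges of comparable capacity together. For an edge set $F$, let $\En_F$ denote the part of $\En_G$ contributed by $F$, and let $\widehat\En_F$ denote the same quantity in the sample.

\begin{lemma}\label{lem:class}
Let $F$ be a set of edges with capacities in $[1,2)$. Let $\delta\in(0,1/2)$ and $\rho\ge C\delta^{-p-2}\log^6(n/\delta)$ for a large constant $C$. With high probability, $|\widehat\En_F(x)-\En_F(x)|=O(\delta)\,\En_G(x)$ for all $x$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:sample} using Lemma~\ref{lem:class}]
The capacities of edges fall into $O(\log(nU))$ dyadic ranges. Rescale the weights and apply the lemma to each range, with $\delta$ a small multiple of $\eps/\log(nU)$. Adding the errors proves the first claim.

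For the second, consider the edges whose weights lie in one dyadic range. Repeatedly remove from them a spanner with $O(n)$ edges and hop stretch $O(\log n)$~\cite{ADDJS}. The endpoints of an edge $e$ in the $i$-th spanner are joined by $i$ edge-disjoint paths, each with $O(\log n)$ edges of weight at least $w_e/2$. By H\"older's inequality, $\capa_G(e)=\Omega(i\,w_e/\log^{p-1}n)$. Summing over $i\le n^2$ and over the ranges gives $\sum_ew_e/\capa_G(e)=O(n\log^pn\cdot\log(2U))$.
\end{proof}

Let $\mathcal X=\{x:\En_G(x)\le1\}$, and let $\mathcal F$ consist of the functions $e\mapsto\Delta_ex$ on $F$, for $x\in\mathcal X$. They take values in $[-1,1]$, because capacities are at least $1$. The next lemma is the key step. Its use of disjoint bump functions is in the spirit of spectral localization~\cite{LOT} and of isolating cuts~\cite{LP}.

\begin{lemma}\label{lem:fat}
For $\gamma\in(0,1)$ we have $\fat_\gamma(\mathcal F)=O(\gamma^{-p}\log^2n)$.
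\end{lemma}

\begin{proof}
Suppose $e_1,\dots,e_d$ are $\gamma$-shattered, with witness $x_\xi$ for the pattern $\xi$. Since $\mathcal X$ is convex and symmetric, $y_\xi=(x_\xi-x_{-\xi})/2$ lies in $\mathcal X$. It satisfies $\xi_i\Delta_{e_i}y_\xi\ge\gamma$ for all $i$.

Let $m=\lceil4\log n\rceil$. Take any $m$ patterns $\xi^1,\dots,\xi^m$ and define $Y=(y_{\xi^1},\dots,y_{\xi^m}):V\to\R^m$. Among the endpoints of $e_1,\dots,e_d$, choose a maximal set $Q$ whose images are pairwise at $\ell_\infty$ distance at least $\gamma/3$. For $q\in Q$ put
\[
z_q(v)=\max\{0,\ \gamma/6-\|Y(v)-Y(q)\|_\infty\}.
\]
These functions have disjoint supports. So at most two of them vary along any edge $f$, each by at most $\|\Delta_fY\|_\infty$. Hence $\sum_q\En_G(z_q)\le2\sum_{j}\En_G(y_{\xi^j})\le2m$.

Each $q$ is an endpoint of some $e_i$, whose other endpoint is at distance at least $\gamma$. So $z_q$ changes by $\gamma/6$ along $e_i$, and $\En_G(z_q)\ge(\gamma/6)^p$. Therefore $|Q|\le q_0:=2m(6/\gamma)^p$.

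Now assign each endpoint to a member of $Q$ at distance less than $\gamma/3$. The sign $\xi^j_i$ is then the sign of the difference of $y_{\xi^j}$ between the two members assigned to the endpoints of $e_i$. So the $m$ patterns are determined by the assignment, which has at most $n^{2d}$ possibilities, and by $m$ orderings of $Q$. The patterns were arbitrary, so
\[
2^{dm}\le n^{2d}\,n^{mq_0}.
\]
As $m\ge4\log n$, this gives $d\le2q_0\log n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:class}]
Edges with $\pi_e=1$ cause no error, so remove them from $F$. Let $\widehat w_e$ be the weight of $e$ in the sample. Then $0\le\widehat w_e\le2/\rho$ and $w_e\le 2$. By homogeneity it suffices to consider $x\in\mathcal X$.

Put $\tau_i=(1+\delta)^{-i}$, and let $I=O(\delta^{-1}\log(n/\delta))$ be the first index with $\tau_I^p\le\delta/n^2$. By Lemma~\ref{lem:fat} and Theorem~\ref{thm:abch}, for each $0\le i\le I$ there is a $\delta\tau_i$-cover $\mathcal N_i\subseteq\mathcal F$ with
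\[
\log|\mathcal N_i|=O\big((\delta\tau_i)^{-p}\log^4(n/\delta)\big).
\]
For $g\in\mathcal N_i$, the set $T=\{e\in F:|g(e)|>\tau_i\}$ has weight $w(T)\le\tau_i^{-p}$. Let $\delta'=\delta/\log(n/\delta)$. By Fact~\ref{fact:chernoff},
\begin{equation}\label{eq:T}
|\widehat w(T)-w(T)|\le\delta'\tau_i^{-p}
\end{equation}
except with probability $2\exp(-\delta'^2\rho\,\tau_i^{-p}/6)$. By the choice of $\rho$, with high probability~\eqref{eq:T} holds for all $i$ and $g$.

Given $x\in\mathcal X$, let $T_i$ be the set defined by a nearest member of $\mathcal N_i$, and put
\[
h_e=\sum_{i=0}^I(\tau_i^p-\tau_{i+1}^p)\,\one[e\in T_i].
\]
The set $T_i$ contains every $e\in F$ with $|\Delta_ex|>(1+\delta)\tau_i$, and no $e$ with $|\Delta_ex|\le(1-\delta)\tau_i$. Telescoping gives
\[
(1+\delta)^{-2p}|\Delta_ex|^p-\delta/n^2\le h_e\le(1-\delta)^{-p}|\Delta_ex|^p.
\]
Since $\tau_i^p-\tau_{i+1}^p\le p\delta\tau_i^p$, inequality~\eqref{eq:T} gives $|\sum_e(\widehat w_e-w_e)h_e|\le(I+1)p\delta\delta'=O(\delta)$. Finally, $F$ has total weight at most $2n^2$ under both $w$ and $\widehat w$, and $\En_F(x)\le1$. So replacing $h_e$ by $|\Delta_ex|^p$ changes each of the two sums by $O(\delta)$.
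\end{proof}

\section{A linear sketching algorithm for $\ell_p$ sparsification}\label{sec:alg}

In this section $a=\alpha(p)$ in general, and $a=\beta(p)$ in the case $U=O(1)$.

\subsection{A vertex sampling lemma}

\begin{lemma}[Vertex sampling]\label{lem:vertex}
Let $e=(s,t)$ be an edge of $G$. Suppose $x\in[0,1]^V$ has $x_s=0$, $x_t=1$ and $\En_G(x)\le Mw_e$, where $M\ge1$. Let $C$ contain $s$ and $t$, and each other vertex independently with probability $q\le n^{-a}$. With probability at least $1/2$ there is $y\in[0,1]^C$ with
\[
y_t-y_s\ge1/6\qquad\text{and}\qquad\sum_{f\subseteq C}w_f^2(\Delta_fy)^2=O(M^2w_e^2).
\]
\end{lemma}

\begin{proof}
Rescale so that $w_e=1$, and write $\Delta_f=|\Delta_fx|$. An edge \emph{crosses} a level $\tau$ if $\tau$ lies strictly between the values of $x$ at its endpoints. The \emph{load} of $\tau$ is the sum of $w_f^2\Delta_f$ over the edges $f\subseteq C$ that cross it. We claim that for a uniform $\tau\in[1/3,2/3]$, the load is at most some $\Lambda=O(M^2)$ with probability at least $3/4$ over $\tau$ and $C$.

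The claim implies the lemma. Call $\tau\in[1/3,2/3]$ \emph{good} if its load is at most $\Lambda$. With probability at least $1/2$ over $C$, the good levels have measure at least $1/6$. Let $y_v$ be the measure of the good levels below $x_v$. Then $|\Delta_fy|\le\Delta_f$, so
\[
\sum_{f\subseteq C}w_f^2(\Delta_fy)^2\le\sum_{f\subseteq C}w_f^2\Delta_f|\Delta_fy|=\int_{\text{good }\tau}\mathrm{load}(\tau)\,d\tau\le\Lambda.
\]

To prove the claim, let $g_f=w_f\Delta_f^{p-1}$. An edge crosses $\tau$ with probability at most $3\Delta_f$. So the sum of $g_f$ over all crossing edges of $G$ has mean at most $3M$, and is at most $60M$ except with probability $1/20$. Assume this bound. Crossing edges at $s$ or $t$ have $\Delta_f\ge1/3$, so their total weight is $O(M)$ and their load is $O(M^2)$. Call the other edges \emph{interior}. Each interior edge lies in $C$ with probability $q^2$.

\emph{General weights.} We have $w_f^2\Delta_f=g_f^2\Delta_f^{3-2p}$. For $p\le3/2$, the load is therefore at most $(60M)^2$. For $p>3/2$, put $d=1/(120qn)$. Each of the following holds except with probability $1/20$, by Markov's inequality:
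\begin{itemize}
\item no vertex of $C\setminus\{s,t\}$ has its value within $d$ of $\tau$;
\item the sum of $g_f$ over the interior crossing edges in $C$ is at most $60q^2M$.
\end{itemize}
When both hold, these edges have $\Delta_f\ge d$. Their load is at most
\[
(60q^2M)^2d^{3-2p}=O(M^2q^{2p+1}n^{2p-3})=O(M^2).
\]

\emph{The case $U=O(1)$.} Now $w_f^2\Delta_f=O(g_f\Delta_f^{2-p})$. For $p\le2$, the load is therefore $O(M)$. For $p>2$, put $d=n^{-2/(p+1)}$. Except with probability $1/20$, at most $120dn$ vertices have values within $d$ of $\tau$. Before sampling, the crossing edges with $\Delta_f<d$ then contribute $O(d^3n^2)$, and the others contribute $O(Md^{2-p})$. Both terms are $O(Mn^{2\beta(p)})$. Sampling multiplies the expected interior load by $q^2\le n^{-2\beta(p)}$. So this load is $O(M)$, except with a further probability $1/20$.

In each case the claim fails with probability at most $3/20$.
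\end{proof}

\subsection{Recovery of sampled edges}

The sketch cannot sample by weight, because it does not know the weights. Following the rejection sampling in~\cite{CKL}, we attach a uniform number to each pair and decide during recovery which edges to keep.

\begin{lemma}\label{lem:recover}
Let $\rho\ge1$, and let $R_e\in[0,1]$ be independent and uniform. There is an incidence sketch, depending on the $R_e$, with $\poly(\rho)\cdot\Ot(n^{1+a})$ measurements and the following guarantee. With high probability it returns a set of edges, with $(1+\eps)$-factor estimates of their weights, that contains every edge $e$ with $R_e\le\rho w_e/\capa_G(e)$.
\end{lemma}

\begin{proof}
For $0\le i\le\lceil\log(n^2U)\rceil$, let $G^i$ consist of the edges with $R_e\le2^{-i}$. Let $c$ be a large constant and $q=n^{-a}/(10c\log n)$. Draw $O(q^{-2}\log n)$ independent vertex sets $C$ at rate $q$. With high probability each has between $qn/2$ and $2qn$ vertices, and we discard any that does not.

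For each $i$ and $C$, add $\zeta=\eps/(4n)$ to the weight of every pair in the induced subgraph $G^i[C]$, which makes it connected. Apply Theorem~\ref{thm:ckl} to this graph with accuracy $\eps/4$ and $\eta=1/O(\rho^2\log^2n)$. By linearity this uses only measurements of $G$. Return all reported pairs whose estimates are at least $1/2$. With high probability these are edges of $G$ and their estimates are accurate. The number of measurements is $\poly(\rho)\cdot\Ot(n/q)$.

It remains to show that each required edge is heavy in one of these graphs. Fix an edge $e$, and let $x\in[0,1]^V$ attain its capacity. Let $i$ be the largest integer with $2^{-i}\ge\min\{1,\rho w_e/\capa_G(e)\}$. Then $2^{-i}\capa_G(e)\le2\rho w_e$, and $e\in G^i$ whenever $e$ is required.

Call $f\ne e$ \emph{big} if $w_f|\Delta_fx|^p>\rho w_e$. In expectation, $G^i$ has at most two big edges, and its other edges $f\neq e$ contribute at most $2\rho w_e$ to the energy of $x$. By Fact~\ref{fact:chernoff}, with high probability these quantities are at most $c\log n$ and $c\rho w_e\log n$.

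Condition on this, and on $C$ containing both endpoints of $e$. Each big edge has a further endpoint, so with probability at least $9/10$ none lies in $C$. Apply Lemma~\ref{lem:vertex} to $G^i$ without its big edges, with $M=1+c\rho\log n$. With probability at least $2/5$, we get a vector $y$ that certifies that $e$ is $\Omega(M^{-2})$-heavy in $G^i[C]$. Adding $\zeta$ changes only the constant, since $(w_f+\zeta)^2\le2w_f^2+2\zeta^2$ and $\zeta^2n^2\le1\le w_e^2$.

So each set $C$ succeeds for $e$ with probability at least $2q^2/5$, and some set succeeds with high probability. A union bound over $e$ finishes the proof.
\end{proof}

\subsection{Main algorithm}

We obtain the capacities by the iterative refinement of~\cite{LMP,KLMMS}. Let $j^*=\lceil\log(n^2U)\rceil$. Put $\lambda_j=U2^{-j}$ for $0\le j\le j^*$, and $\lambda_{j^*+1}=0$. Let $G_j$ be the multigraph $G+\lambda_jK_n$. Let $\rho$ be the parameter of Theorem~\ref{thm:sample} for weight ratio $2n^2U$.

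\medskip
\noindent\textbf{Sketch.} For each $j=1,\dots,j^*+1$, take an independent copy of the sketch of $G$ from Lemma~\ref{lem:recover}, with parameter $32\rho$.

\medskip
\noindent\textbf{Recovery.} Let $H_0=\lambda_0K_n$. For $j=1,\dots,j^*+1$:
\begin{enumerate}
\item Recover edges $e$ and estimates $\widetilde w_e$ from the $j$-th sketch.
\item Let $c_e=\capa_{H_{j-1}}(e)/4$ and $\widetilde\pi_e=\min\{1,2\rho\widetilde w_e/c_e\}$.
\item Let $H_j$ consist of $\lambda_jK_n$ and the recovered edges with $R_e\le\widetilde\pi_e$, with weights $\widetilde w_e/\widetilde\pi_e$.
\end{enumerate}
Output $H_{j^*+1}$.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We may assume $\eps\le1/20$. The energies of $H_0$ and $G_0$ agree within a factor $2$. Suppose the same is true of $H_{j-1}$ and $G_{j-1}$.

Every edge $e$ of $G$ satisfies $\capa_{G_j}(e)\le\capa_{G_{j-1}}(e)\le2\capa_{G_j}(e)$. For $j\le j^*$ this holds because $\lambda_{j-1}=2\lambda_j$. For the last step it holds because $\lambda_{j^*}n^2\le1\le\capa_G(e)$. Hence $\capa_{G_j}(e)/8\le c_e\le\capa_{G_j}(e)$.

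Define $\pi_e^{\pm}=\min\{1,(1+\eps)^{\pm1}2\rho w_e/c_e\}$. These numbers are independent of the $j$-th sketch, and
\[
\min\{1,\rho w_e/\capa_{G_j}(e)\}\le\pi_e^-\le\pi_e^+\le32\rho w_e/\capa_G(e).
\]
Let $H^\pm$ consist of $\lambda_jK_n$ and the edges with $R_e\le\pi_e^\pm$, with weights $w_e/\pi_e^\pm$. By Theorem~\ref{thm:sample}, with high probability both graphs are $(1+\eps)$-approximate sparsifiers of $G_j$.

By Lemma~\ref{lem:recover}, every edge with $R_e\le\pi_e^+$ is recovered, and $\pi_e^-\le\widetilde\pi_e\le\pi_e^+$. So the edge set of $H_j$ lies between those of $H^-$ and $H^+$, and corresponding weights agree within a factor $(1+\eps)^3$. Thus $H_j$ is a $(1+\eps)^4$-approximate sparsifier of $G_j$, which continues the induction.

The last graph $G_{j^*+1}$ is $G$. The output has no more edges than $H^+$, which with high probability has $\Ot(n)$ edges, by Theorem~\ref{thm:sample} and Fact~\ref{fact:chernoff}. Rescaling $\eps$ completes the proof.
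\end{proof}

\section{Sketching vectors on a random block cycle}\label{sec:core}

We now prove Theorem~\ref{thm:core}. We generate each vertex's position in $J$ steps, independently of the other vertices. Let $\sigma_v^0=0\in\Z_1$, and let
\[
\sigma_v^{j+1}=K\sigma_v^j+r\pmod{K^{j+1}},
\]
where $r$ is a fresh uniform \emph{offset} in $\{0,\dots,2K-1\}$. Each $\sigma_v^j$ is uniform in $\Z_{K^j}$, and we take $\sigma=\sigma^J$. A pair $uv$ is \emph{$j$-near} if $\sigma_u^j-\sigma_v^j\in\{-1,0,1\}$. Every pair is $0$-near.

Fix $\mu>0$. Given weights $\omega_e\in[0,1]$, define
\[
\psi_e=\sqrt{\omega_e}\,\phi_e,\qquad
\Psi=\sum_e\psi_e\psi_e^T,\qquad
B=n^{-10}\Psi+\mu I,\qquad
L_j=B+\sum_{e\ j\text{-near}}\psi_e\psi_e^T.
\]
The matrix $L_0$ is deterministic, and $B\preceq L_j\preceq L_0\preceq2n^{10}B$. Set
\[
m_0=\lceil40\log n\rceil,\qquad t=10^3(J+1)m_0^2N/n^2.
\]

The first lemma chooses weights that make all leverage scores small at all scales. Reweighting of this kind is due to~\cite{CLMMPS} and was used for sketching lower bounds in~\cite{CKL}.

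\begin{lemma}\label{lem:trim}
There are weights, with $\omega_e=1$ for all but $n^2/10^3$ pairs, such that for each $j$ the following holds with probability at least $1-n^{-38}$: every $j$-near pair $e$ has $\psi_e^TL_j^{-1}\psi_e\le6tK^j$.
\end{lemma}

\begin{lemma}\label{lem:inverse}
For these weights, $\E[L_J^{-1}]\preceq ML_0^{-1}$, where $M=n^{O(1/\log\log n)}(\ell+N\ell^3/n^2)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:core} using Lemmas~\ref{lem:trim} and~\ref{lem:inverse}]
We have $M\le n^3$ and $N\le n^2$, so $\E\tr(n^{-10}\Psi L_J^{-1})\le n^{-10}MN\le n^{-5}$. Hence $n^{-10}\Psi\preceq L_J/2$ except with probability $2n^{-5}$. In that event $L_J\preceq2(L_\sigma+\mu I)$.

Since $L_0$ is deterministic, Lemma~\ref{lem:trim} gives $\psi_e^TL_0^{-1}\psi_e\le6t$ for all $e$. So $\E[\psi_e^TL_J^{-1}\psi_e]\le6tM$. By Markov's inequality, and because most pairs have $\omega_e=1$,
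\[
\Pr_{\sigma,e}\big[\phi_e^T(L_\sigma+\mu I)^{-1}\phi_e\le1200\,tM\big]\ge0.97.
\]
Neither $t$ nor $M$ depends on $\mu$. As $\mu$ decreases to $0$, these events decrease to the event that $\phi_e$ is in the range of $L_\sigma$ and $\phi_e^TL_\sigma^\dagger\phi_e\le1200\,tM$.
\end{proof}

\subsection{Making all leverage scores small}

\begin{proof}[Proof of Lemma~\ref{lem:trim}]
For $X\subseteq V$, define $L_j[X]$ like $L_j$, keeping $B$ but summing only over pairs inside $X$. Let $C$ be a random vertex set of rate $1/m_0$, and put
\[
\tau_{j,e}(\omega)=\E\big[\psi_e^TL_j[C\cup e]^{-1}\psi_e\ \big|\ e\text{ is $j$-near}\big].
\]
The leverage scores of the $j$-near pairs inside $C$ sum to at most $N$. A given pair is $j$-near and inside $C$ with probability at least $K^{-j}m_0^{-2}$. So for all weights, the numbers $T_e=\sum_{j=0}^JK^{-j}\tau_{j,e}$ satisfy $\sum_eT_e\le(J+1)m_0^2N$.

Consider the map that sends each $\omega_e$ to the point of $[0,1]$ nearest to $\omega_e+t-T_e(\omega)$. It is continuous because $\mu>0$, so it has a fixed point by Brouwer's theorem. At the fixed point no $\omega_e$ is $0$, since that would give $T_e=0$. Thus $T_e\le t$ for all $e$, with equality when $\omega_e<1$. The number of pairs with $\omega_e<1$ is therefore at most $(J+1)m_0^2N/t=n^2/10^3$.

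Fix $j$ and $e=uv$, and condition on any $j$-near values of $\sigma_u^j$ and $\sigma_v^j$. By rotation invariance, the conditional mean of $\psi_e^TL_j[C\cup e]^{-1}\psi_e$ depends only on their difference. The difference has at most three equally likely values, so this mean is at most $3tK^j$.

Partition $V\setminus e$ at random into $C_1,\dots,C_{m_0}$. Call part $i$ \emph{bad} if $\psi_e^TL_j[C_i\cup e]^{-1}\psi_e>6tK^j$. Each part is bad with probability at most $1/2$. Adding a vertex at any position only increases $L_j[\cdot]$. So the badness of part $i$ is a nonincreasing function of the indicators ``$z$ is in part $i$ and has position $c$''. By Fact~\ref{fact:na}, all parts are bad with probability at most $2^{-m_0}\le n^{-40}$. Since $L_j\succeq L_j[C_i\cup e]$ for every $i$, a union bound over $e$ proves the lemma.
\end{proof}

\subsection{An inequality for two vertices}

Fix $j<J$ and a pair $uv$, and let $F$ be a real function of $(\sigma_u^{j+1},\sigma_v^{j+1})$. Given $(\sigma_u^j,\sigma_v^j)$, it is a function of two independent offsets $r_u$ and $r_v$. Write $F=F^{\rm add}+F^\circ$, where $F^{\rm add}$ is a function of $r_u$ plus a function of $r_v$, and $F^\circ$ has mean zero in each offset.

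\begin{lemma}\label{lem:two}
For an absolute constant $C_0\geq 1$,
\[
\E\big[\one_{j\text{-near}}F^2\big]\le C_0K^3\Big(\E\big[\one_{(j+1)\text{-near}}F^2\big]+\E\big[\one_{j\text{-near}}(F^\circ)^2\big]\Big).
\]
\end{lemma}

\begin{proof}
Write $\E_{c,c'}$ for expectation given $\sigma_u^j=c$ and $\sigma_v^j=c'$.

First let $c'=c$, and write $A=F^{\rm add}$. By additivity, $A(r,r')$ equals $A(r,r)$ plus a signed sum of the differences $A(i,i+1)-A(i,i)$, for $i$ between $r$ and $r'$. By Cauchy--Schwarz, $A(r,r')^2=O(K)\sum_{|i-i'|\le1}A(i,i')^2$. There are $4K^2$ pairs of offsets, so
\[
\E_{c,c}A^2=O(K^3)\,\E_{c,c}\big[\one_{|r_u-r_v|\le1}A^2\big].
\]
When $|r_u-r_v|\le1$, the pair is $(j+1)$-near. Substituting $A=F-F^\circ$ gives
\begin{equation}\label{eq:same}
\E_{c,c}F^2=O(K^3)\Big(\E_{c,c}\big[\one_{(j+1)\text{-near}}F^2\big]+\E_{c,c}(F^\circ)^2\Big).
\end{equation}

Now let $j\ge1$ and $c'=c\pm1$. The positions $a=\sigma_u^{j+1}$ and $b=\sigma_v^{j+1}$ are uniform in two windows of length $2K$ that overlap in $K$ points. Draw $a'$ and $b'$ independently and uniformly from the overlap. The mixed difference of an additive function vanishes, so
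\[
F(a,b)=F(a,b')+F(a',b)-F(a',b')+\big[F^\circ(a,b)-F^\circ(a,b')-F^\circ(a',b)+F^\circ(a',b')\big].
\]
The pairs $(a,b')$ and $(a',b')$ lie in the first window, and $(a',b)$ lies in the second. Each argument pair has density at most $4$ relative to the uniform distribution on the relevant product of windows. Hence
\begin{equation}\label{eq:adj}
\E_{c,c'}F^2=O(1)\big(\E_{c,c}F^2+\E_{c',c'}F^2+\E_{c,c'}(F^\circ)^2\big).
\end{equation}
All pairs $(c,c')$ are equally likely. Summing~\eqref{eq:same} and~\eqref{eq:adj} proves the lemma.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:inverse}}

Fix $z\in\R^N$, scaled so that $z^T\E[L_J^{-1}]z=1$. Define
\[
\theta=L_J^{-1}z,\qquad\theta_j=\E[\theta\mid\sigma^j],\qquad Q_j=\E\|\theta_j\|_{L_j}^2 .
\]
Then $Q_J=1$ and $\ip z{\theta_0}=1$. We will show that $\|\theta_0\|_{L_0}^2\le M$. Cauchy--Schwarz then gives $1\le Mz^TL_0^{-1}z$, which is the lemma.

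We need a crude pointwise bound. From $L_J\preceq L_0\preceq2n^{10}L_J$ we get
\begin{equation}\label{eq:crude}
\|\theta\|_{L_0}^2\le2n^{10}z^TL_J^{-1}z\le4n^{20}z^TL_0^{-1}z\le4n^{20}.
\end{equation}
By convexity, the same bound holds for each $\theta_j$.

Fix $j<J$. Given $\sigma^j$, the matrix $L_j$ is fixed and $\theta_{j+1}$ is a function of $n$ independent offsets. Let $\theta_{j+1}=\sum_S\theta^S$ be its Efron--Stein decomposition, so that $\theta^\emptyset=\theta_j$. Put
\[
A_m=\E\sum_{|S|\le m}\|\theta^S\|_{L_j}^2,\qquad
D_m=\E\sum_{e\ j\text{-near}}\ \sum_{S\supseteq e,\ |S|\le m}\ip{\psi_e}{\theta^S}^2 .
\]
Note that $Q_j=A_0\le A_2$, and that $A_m\le4n^{20}$ for all $m$ by~\eqref{eq:crude}.

\paragraph{Step 1: the non-additive part is small.}
We have $\ip{\psi_e}{\theta^S}^2\le(\psi_e^TL_j^{-1}\psi_e)\|\theta^S\|_{L_j}^2$, and a set of size at most $m$ contains at most $m^2$ pairs. The failure event of Lemma~\ref{lem:trim} depends only on $\sigma^j$, and by~\eqref{eq:crude} it contributes at most $n^{-38}\cdot4n^{20}$ to $D_m$. Therefore
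\begin{equation}\label{eq:D}
D_m\le6tK^jm^2A_m+4n^{-18}.
\end{equation}

\paragraph{Step 2: the energy grows by $O(K^3)$ per scale.}
For $e=uv$ and $T\subseteq V\setminus e$, let
\[
F_{e,T}=\sum_{S:\,S\setminus e=T}\ip{\psi_e}{\theta^S}.
\]
This is the $T$-component of $\ip{\psi_e}{\theta_{j+1}}$ with respect to the offsets of the vertices outside $e$. Once the positions of those vertices at levels $j$ and $j+1$ are fixed, it is a function of $(\sigma_u^{j+1},\sigma_v^{j+1})$ alone. Its non-additive part is $F_{e,T}^\circ=\ip{\psi_e}{\theta^{T\cup e}}$. By orthogonality,
\begin{align*}
\E\big[\one_{e\ j\text{-near}}F_{e,T}^2\big]&=\sum_{S:\,S\setminus e=T}\E\big[\one_{e\ j\text{-near}}\ip{\psi_e}{\theta^S}^2\big],\\
\sum_T\E\big[\one_{e\ (j+1)\text{-near}}F_{e,T}^2\big]&=\E\big[\one_{e\ (j+1)\text{-near}}\ip{\psi_e}{\theta_{j+1}}^2\big].
\end{align*}
Apply Lemma~\ref{lem:two} to $F_{e,T}$, and sum over $e$ and over $|T|\le m$. The matrix $B$ contributes at most $\E\|\theta_{j+1}\|_B^2$ to $A_m$, and this term is part of $Q_{j+1}$. We obtain
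\[
A_m\le C_0K^3(Q_{j+1}+D_{m+2}).
\]
The hypothesis $N\ell\le n^2/\log^9n$ gives $tK^j=O(\log^{-6}n)$. So for $m\le50\log n$, inequality~\eqref{eq:D} yields
\[
A_m\le C_0K^3Q_{j+1}+\tfrac12A_{m+2}+n^{-17}.
\]
Iterate this $\lceil21\log n\rceil$ times from $m=2$, and finish with $A_m\le4n^{20}$. This gives $A_2\le2C_0K^3Q_{j+1}+1$. By downward induction on $j$, the quantities at level $j$ satisfy
\begin{equation}\label{eq:A2}
Q_j\le A_2\le(3C_0K^3)^{J-j}.
\end{equation}

\paragraph{Step 3: the mean changes much more slowly.}
For $e=uv$ and $0\le j\le J$, define
\[
h_j(e)=\E\big[\ip{\psi_e}{\theta_j}\ \big|\ \sigma_u^j=\sigma_v^j\big].
\]
Then $h_0(e)=\ip{\psi_e}{\theta_0}$. The event $\sigma_u^J=\sigma_v^J$ has probability $1/\ell$, so $\|h_J\|_2^2\le\ell\,Q_J=\ell$.

For $j<J$, condition on $\sigma_u^j=\sigma_v^j$. The mean of $F_{e,\emptyset}$ is then $h_j(e)$. If we also condition on $r_u=r_v$, the common position at level $j+1$ is uniform, so the mean becomes $h_{j+1}(e)$. This extra conditioning does not change the mean of an additive function. Hence
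\[
h_{j+1}(e)-h_j(e)=\E\big[\ip{\psi_e}{\theta^{e}}\ \big|\ \sigma_u^j=\sigma_v^j,\ r_u=r_v\big],
\]
where $\theta^e$ is the component indexed by $\{u,v\}$. The conditioning event has probability $1/(2K^{j+1})$ and implies that $e$ is $j$-near. By Jensen's inequality, \eqref{eq:D} and~\eqref{eq:A2},
\[
\|h_{j+1}-h_j\|_2^2\le2K^{j+1}D_2\le48\,tK^{2j+1}(3C_0K^3)^{J-j}+1\le48K(3C_0)^J\,t\ell^3+1.
\]
Since $J\le\log n/\log\log n$, the triangle inequality gives $\|h_0\|_2^2\le n^{O(1/\log\log n)}(\ell+N\ell^3/n^2)$. Finally,
\[
\|\theta_0\|_{L_0}^2=\|h_0\|_2^2+\|\theta_0\|_B^2\le\|h_0\|_2^2+1\le M.\qquad\qed
\]

\section{A lower bound for $\ell_p$ sparsification}\label{sec:lb}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We describe the weights up to a common scaling, which does not affect a linear sketch. Let $\gamma=1/(10\sqrt{\log n})$. A \emph{noise edge} has an independent weight drawn from $\mathcal N(1,\gamma^2)$. With probability $1-o(1)$, all such weights lie in $[1/2,3/2]$.

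\paragraph{The hard distribution.}
Let $\ell$ be a power of $K=\lceil\log n\rceil$, and let $Z$ be a number with
\begin{equation}\label{eq:Z}
Z\ge50\cdot4^p\kappa^2n^2/\ell^{p+1}.
\end{equation}
Draw $\sigma\in\Z_\ell^V$ and a pair $e=uv$ uniformly. A \textsf{No} instance has a noise edge on each pair whose positions are at cyclic distance at most $1$. A \textsf{Yes} instance adds weight $Z$ on $e$.

Condition on the following event: the positions of $u$ and $v$ are at cyclic distance at least $\ell/4$, and there are at most $30n^2/\ell$ noise edges. It has probability at least $0.49-0.05=0.44$.

Let $x_z$ be the cyclic distance from $\sigma_z$ to $\sigma_u$, divided by $\ell$. The energy of $x$ is at most $45n^2/\ell^{p+1}$ in a \textsf{No} instance, and at least $4^{-p}Z$ in a \textsf{Yes} instance. By~\eqref{eq:Z}, a $\kappa$-approximate sparsifier tells these apart. So an observer who knows $\Phi$, $\sigma$ and $e$ can distinguish the two cases from the sketch with advantage $1/3-o(1)$.

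Given $\Phi$, $\sigma$ and $e$, the two sketches are Gaussian with covariance $\gamma^2L_\sigma$, and their means differ by $Z\phi_e$. Suppose $N\ell\le n^2/\log^9n$. For every $\Phi$, the conclusion of Theorem~\ref{thm:core} fails with conditional probability at most $0.03/0.44<0.07$. By Fact~\ref{fact:gauss}, the advantage is then at most
\begin{equation}\label{eq:adv}
0.07+n^{o(1)}Z\sqrt{N\ell/n^2+N^2\ell^3/n^4}.
\end{equation}
We reach a contradiction whenever the second term is $o(1)$. Fix a constant $\delta>0$.

\paragraph{General weights, $p>3/2$.}
Let $\ell$ be the smallest power of $K$ that is at least $n^{4/(2p+1)}=n^{1-\alpha(p)}$, and take equality in~\eqref{eq:Z}. Then $Z^2=n^{\pm o(1)}/\ell$, so the weights have ratio at most $n$. If $N\le n^{1+\alpha(p)-\delta}$, then $N\ell/n^2\le n^{-\delta+o(1)}$ and $N^2\ell^3/n^4\le\ell\,n^{-2\delta+o(1)}$. So the second term of~\eqref{eq:adv} is $o(1)$.

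\paragraph{Bounded weights, $p>2$.}
Take $Z=1$, so that the weights have ratio at most $3$. Let $\ell=n^{2/(p+1)+o(1)}$ be the smallest power of $K$ that satisfies~\eqref{eq:Z}. If $N\le n^{1+\beta(p)-\delta}$, then $N\ell/n^2\le n^{-1/(p+1)}$ and $N^2\ell^3/n^4\le n^{-2\delta+o(1)}$. Again the second term is $o(1)$.

\paragraph{The remaining cases.}
Here the claimed exponent is $1$. Suppose $N=o(n/\log n)$. Choose $m=\lfloor n/100\rfloor$ distinct pairs at random, and let $e=uv$ be a random one of them. The other pairs are noise edges, and $e$ has weight $1$ or $0$.

With probability at least $0.95$, no noise edge touches $u$. The energy of the indicator vector of $u$ then distinguishes the two cases.

On the other hand, the leverage score $\tau$ of $\phi_e$ among the $m$ columns has mean at most $N/m$. So $\tau=o(1/\log n)$ with probability $1-o(1)$. In that event $\phi_e$ lies in the range of the sum $L$ of the outer products of the other columns, and $\phi_e^TL^\dagger\phi_e=\tau/(1-\tau)$. By Fact~\ref{fact:gauss} the advantage is $o(1)$, a contradiction.
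\end{proof}

\end{document}
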